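\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bd}{\partial}
\newcommand{\x}{\times}
\newcommand{\id}{\operatorname{id}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\title[Realization by cutting and regluing]{Ergodic solenoidal homology:
Realization by cutting and regluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mu\~noz and P\'erez Marco proved that the real homology of a compact manifold is
realized by immersed minimal uniquely ergodic solenoids. We give a short proof,
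with one construction for all dimensions and codimensions. Finitely many immersed
manifolds are made to share a non-separating hypersurface. Copies of them are cut
along it and reglued in an order given by an irrational rotation. The resulting
solenoid is smooth. Moving the copies apart recovers the transversal immersions and
the embeddings of the original paper.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Throughout, $M$ is a closed, connected, oriented smooth manifold of dimension $n$.
Integration over a closed oriented $k$-manifold immersed in $M$ gives a class in
$H_k(M,\RR)$. By the work of Thom \cite{Thom} these classes span $H_k(M,\RR)$, but
they all lie in the integer lattice. To reach an arbitrary real class with a single
geometric object, one has to allow some averaging.

\medskip

Schwartzman \cite{Sc} averaged along the orbits of a flow. Ruelle and Sullivan
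\cite{RS} averaged over the leaves of an embedded lamination, by means of a
transversal measure. Embedded laminations without compact leaves only give classes
of zero self-intersection \cite{HM,MP1}. For this reason Mu\~noz and P\'erez Marco
considered abstract compact laminations, called \emph{solenoids}, together with maps
to $M$ that immerse each leaf. Such a map $f$, on an oriented solenoid $S$ with a
transversal measure $\mu$, has a homology class $[f,S_\mu]$. The purpose of this
article is to give a simpler proof of their main result \cite[Theorem 1.1]{MP3}.

\begin{theorem}\textbf{\em (Realization Theorem)}\label{thm:main}
Let $1\leq k<n$ and $a\in H_k(M,\RR)$. There are an oriented, minimal, uniquely
ergodic $k$-solenoid $S_\mu$ and an immersion $f:S\to M$, both of class $C^\infty$,
such that $[f,S_\mu]=a$.
\end{theorem}

In degrees $0$ and $n$ there is nothing to prove: a non-zero class is given by a
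point or by $M$, suitably oriented and weighted, and the zero class takes weight
zero.

\medskip

The proof in \cite{MP3} writes $a=\sum\lambda_i[N_i]$, with $\lambda_i>0$ and the
$N_i$ immersed with trivial normal bundles. It thickens each $N_i$ to a Cantor
family of parallel copies, leads these families through tubes to a box, and joins
them there by a Denjoy counter-example. Curves are treated separately, and the
general case is divided into three ranges of codimension.

We keep from \cite{MP3} the plan of chaining copies of the $N_i$ so that they occur
with frequencies $\lambda_i$. The simplification is to \emph{leave all the copies of
$N_i$ on top of each other}, as the definition of immersion permits. By the disc
theorem, the different $N_i$ can be made to coincide near a non-separating
hypersurface. If we cut there and reglue the copies by a permutation, nothing moves
in $M$. So the map is automatically an immersion, and its current is exactly
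$\sum\lambda_i\int_{N_i}$. The permutation no longer has to be drawn inside $M$,
and a shift will do. Thus section \ref{sec:realization} needs no thickening,
connecting tubes, general position or Denjoy map, and the codimension plays no
role. The transversal regularity also improves from $C^{2-\epsilon}$ to $C^\infty$.

\medskip

The construction in \cite{MP3} yields more than the Realization Theorem, namely
leaves that cross transversally \cite[Theorem 4.2]{MP3}. We recover this in section
\ref{sec:transversal} by moving the copies apart. Only there do we use a normal
vector field and a Denjoy map.

\begin{theorem}\label{thm:transversal}
Let $1\leq k<n$, $a\in H_k(M,\RR)$ and $0<\epsilon<1$. Then $a=[f,S_\mu]$ for a
transversal immersion $f$ of an oriented, minimal, uniquely ergodic $k$-solenoid of
class $C^{\infty,2-\epsilon}$, with transversals in $\RR$. If $n\geq 2k+1$, then $f$
is an embedding.
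\end{theorem}

The ingredients are classical. Codings of rotations go back to Morse and Hedlund
\cite{MH}, and we place them in the plane with the coordinates of Smale's horseshoe;
see \cite{Bo,Ar} for such minimal sets inside shifts and horseshoes. A different
leafwise surgery on solenoids appears in \cite{MP4}. Like \cite{MP3}, we need to know
that immersed manifolds span the homology. The appendix gives a short derivation of
this from theorems of Serre and Hirsch. The proofs of the two theorems above use no
result of \cite{MP3}, whose statements we number as in its arXiv version.

\section{Solenoids and generalized currents}\label{sec:definitions}

The definitions are those of \cite{MP1,MP3}. A map defined on a subset of a
Euclidean space is of a given class if it is locally the restriction of a map of
that class.

\begin{definition}
A $k$-solenoid of class $C^{\infty,s}$ is a compact Hausdorff space $S$ covered by
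flow-boxes $U\cong D^k\x K(U)$, with $D^k$ a $k$-disc and $K(U)\subset\RR^l$. The
coordinate changes have the form $(x,y)\mapsto(X(x,y),Y(y))$, and are $C^\infty$ in
$x$ and $C^s$ in $y$.
\end{definition}

The discs $D^k\x\{y\}$ fit together into connected $k$-manifolds, the \emph{leaves}.
The solenoid is \emph{oriented} if the coordinate changes preserve the orientation
of $D^k$, and \emph{minimal} if every leaf is dense. The sets $\{x\}\x K(U)$ are the
\emph{local transversals}. Sliding along paths in the leaves gives the
\emph{holonomy maps} between open subsets of them.

\begin{definition}
A transversal measure $\mu$ is a non-zero family of locally finite measures on the
local transversals which is preserved by holonomy. We write $S_\mu$ for the pair
$(S,\mu)$. The solenoid is uniquely ergodic if such a $\mu$ exists, is unique up to
a factor, and has full support.
\end{definition}

An \emph{immersion} is a map $f:S\to M$, of the same class as $S$, whose restriction
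to each leaf is an immersion. It is a \emph{transversal immersion} if, in addition,
it embeds all small flow-boxes and the images of the leaves meet each other and
themselves transversally. An injective transversal immersion is an \emph{embedding}.

\begin{definition}\textbf{\em (Generalized currents)}
Let $S_\mu$ be oriented and let $f:S\to M$ be an immersion. Divide $S$ into Borel
sets $S_j$ contained in flow-boxes $U_j$. For a $k$-form $\omega$ on $M$, put
$$
\la (f,S_\mu),\omega\ra=\sum_j\int_{K(U_j)}
\Big(\int_{S_j\cap(D^k\x\{y\})}f^*\omega\Big)\,d\mu(y)\,.
$$
This current does not depend on the choices, and is closed by Stokes' theorem. Its
class is $[f,S_\mu]\in H_k(M,\RR)$.
\end{definition}

\section{Realization of $H_k(M,\RR)$}\label{sec:realization}

Fix $1\leq k<n$ and $a\in H_k(M,\RR)$. By proposition \ref{prop:span}, there are
immersions $g_i:N_i\to M$ of closed connected oriented $k$-manifolds such that
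$$
a=\lambda_1a_1+\dots+\lambda_ra_r\,,\qquad a_i=(g_i)_*[N_i]\,.
$$
Discarding zero terms and reversing orientations, we have $\lambda_i>0$. (For $a=0$,
take a single small sphere.) Since a transversal measure can be rescaled, we may
assume $\sum\lambda_i=1$.

We first make the $N_i$ overlap. Let $\Sigma$ be the sphere $S^{k-1}$ if $k\geq2$,
and a point if $k=1$. Put $C=\Sigma\x(-2,2)$, and identify $\Sigma$ with
$\Sigma\x\{0\}$.

\begin{lemma}\label{lem:collar}
Without changing the classes $a_i$, we can arrange that each $N_i$ contains $C$ as
an oriented open subset, that all the $g_i$ agree on $C$, and that $N_i-\Sigma$ is
connected.
\end{lemma}

\begin{proof}
The disc theorem \cite[Chapter 8, \S3]{Hi2} says that two equally oriented
embeddings of the closed ball $D^n$ in $M$ differ by a diffeomorphism of $M$ isotopic
to the identity. Fix a ball $B=D^n$ in $M$. In suitable oriented local coordinates on
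$N_i$ and $M$, the map $g_i$ is the standard inclusion $D^k\subset D^n$. (Both
orientations can be achieved because $k<n$.) So, after composing each $g_i$ with a
diffeomorphism isotopic to the identity, every $N_i$ contains a disc which $g_i$
identifies with the same oriented disc $D^k\subset B$.

If $k\geq2$, let $P\subset B\cap\RR^{k+1}$ be the smooth hypersurface obtained by
adding a handle $S^{k-1}\x[0,1]$ to $D^k$, away from its boundary. The waist $\Sigma$
of the handle does not separate $P$. If $k=1$, let $P=D^1$ and let $\Sigma$ be its
midpoint, which does not separate the circle $N_i$. Replace the disc by $P$ in each
$N_i$, and let $C$ be a collar of $\Sigma$ in $P$. The classes $a_i$ do not change,
because $B$ is contractible.
\end{proof}

Next we choose the order in which to chain the copies. Divide $\TT=\RR/\ZZ$ into
consecutive arcs $I_i=[\theta_{i-1},\theta_i)$ of lengths $\lambda_i$, and fix an
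irrational number $\alpha$.

\begin{lemma}\label{lem:shift}
There are disjoint compact sets $K_1,\dots,K_r\subset\RR^2$ and a homeomorphism $h$
of their union $K$, given on each $K_i$ by an invertible affine map, such that:
\begin{enumerate}
\item every orbit of $h$ is dense;
\item $h$ has a unique invariant probability measure $\mu_K$, and
$\mu_K(K_i)=\lambda_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The itinerary of $\theta\in\TT$ is the sequence $y\in\{1,\dots,r\}^\ZZ$ with
$\theta+j\alpha\in I_{y_j}$ for all $j$. Let $K$ be the closure of the set of
itineraries, let $h$ be the shift $h(y)_j=y_{j+1}$, and let $K_i=\{y\in K: y_0=i\}$.

Let $A\subset K$ be a non-empty cylinder, that is, a set defined by fixing finitely
many coordinates. The points whose itinerary lies in $A$ form a non-empty finite
union $I_A$ of half-open arcs, so its length $|I_A|$ is positive. The orbits of an
irrational rotation are equidistributed, uniformly in the initial point. Hence
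$$
\frac1L\sum_{j=0}^{L-1}\mathbf 1_A\circ h^j\longrightarrow|I_A|
$$
uniformly on the itineraries, and by continuity uniformly on $K$. So every orbit
meets $A$, and every invariant probability measure gives $A$ the mass $|I_A|$. The
image of Lebesgue measure is such a measure. This proves (1) and (2).

Finally, put $b=r+1$ and embed $K$ in $\RR^2$ by
$u=\sum_{j\geq0}y_jb^{-j}$, $v=\sum_{j\geq1}y_{-j}b^{-j}$. On $K_i$ the shift becomes
$(u,v)\mapsto(b(u-i),(v+i)/b)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Cut $N_i$ along $\Sigma$. The result is a compact connected manifold $Q_i$, in whose
boundary each $x\in\Sigma$ has two copies $x^-$ and $x^+$, the limits of
$(x,t)\in C$ as $t\to0^-$ and $t\to0^+$. Define
\begin{equation}\label{eqn:S}
S=\Big(\bigsqcup_{i=1}^r Q_i\x K_i\Big)\Big/\ (x^-,y)\sim(x^+,h(y))\,,
\end{equation}
and let $f(p,y)=g_i(p)$ for $(p,y)\in Q_i\x K_i$. The space $S$ is compact and
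Hausdorff, and $f$ is well defined because the $g_i$ agree on $\Sigma$.

\smallskip
\emph{Flow-boxes.} The open sets $(N_i-\Sigma)\x K_i$ cover $S$ except for the seam.
A neighbourhood of the seam is parametrized by $\psi:C\x K\to S$,
$$
\psi(x,t,y)=\begin{cases}((x,t),\,y), & t\leq0,\\ ((x,t),\,h(y)), & t\geq0.\end{cases}
$$
The coordinate changes between these products are $\id\x\id$ and $\id\x h^{\pm1}$.
So $S$ is an oriented solenoid of class $C^\infty$. In each product, $f$ is the
projection to the first factor followed by some $g_i$; for $\psi$ this holds because
the $g_i$ agree on $C$. So $f$ is a smooth immersion.

\smallskip
\emph{Minimality.} For $y\in K_i$, call $Q(y)=Q_i\x\{y\}$ the block of $y$. The
blocks are connected, and $Q(y)$ is glued to $Q(h(y))$. The leaves are therefore the
chains $\bigcup_{j\in\ZZ}Q(h^j(y))$. They are dense by lemma \ref{lem:shift}(1).

\smallskip
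\emph{Unique ergodicity.} The coordinate changes preserve $\mu_K$, which thus
defines a transversal measure $\mu$, of full support by minimality. Conversely, fix
$x_0\in\Sigma$. The transversal $T=\psi(\{(x_0,0)\}\x K)\cong K$ meets every leaf, so
any transversal measure is determined by its restriction to $T$. Crossing a block
from $x_0^+$ to $x_0^-$ has holonomy $h$. The restriction is therefore
$h$-invariant, and is a multiple of $\mu_K$ by lemma \ref{lem:shift}(2).

\smallskip
\emph{The current.} For any $k$-form $\omega$ on $M$,
$$
\la(f,S_\mu),\omega\ra=\sum_i\int_{K_i}\Big(\int_{Q(y)}f^*\omega\Big)\,d\mu_K(y)
=\sum_i\lambda_i\int_{N_i}g_i^*\omega\,.
$$
Hence $[f,S_\mu]=\sum\lambda_ia_i=a$.
\end{proof}

\section{Realization by transversal immersions}\label{sec:transversal}

The construction \eqref{eqn:S} applies to any system $(K,h)$ with properties (1) and
(2) of lemma \ref{lem:shift}, and $S$ has the transversal regularity of $h$. To
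separate the copies along a single normal direction we need $K\subset\RR$. This is
provided by the construction of Denjoy \cite{De} and Herman \cite[Chapter X]{He},
with the gaps placed according to the weights.

\begin{lemma}\label{lem:denjoy}
Let $0<\tau<1$. Properties (1) and (2) of lemma \ref{lem:shift} can be obtained with
$K_i\subset\RR$, and with $h$ locally the restriction of an increasing $C^{1+\tau}$
diffeomorphism.
\end{lemma}

\begin{proof}
Let $E\subset\TT$ be the union of the orbits of the $\theta_i$ under the rotation by
$\alpha$. Choose a point $e_0$ in each of these finitely many orbits. For
$e=e_0+j\alpha$ put $\ell_e=(|j|+j_0)^{-1/\tau}$ and
$\sigma_e=\ell_{e+\alpha}/\ell_e-1$. Then $\sum\ell_e<\infty$ and
$|\sigma_e|\leq c\,\ell_e^\tau<1/2$, for a constant $c$ and $j_0$ large.

Insert an interval $J_e$ of length $\ell_e$ at each $e\in E$. On the enlarged circle,
let $\phi$ equal $1+6\sigma_eu(1-u)$ on $J_e$, where $u\in[0,1]$ is the affine
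coordinate, and $1$ elsewhere. The function $\phi$ is positive. It is
$\tau$-H\"older, since it is so on each $J_e$ with constant $6c$ and equals $1$ at
the endpoints. As $\int_{J_e}\phi=\ell_{e+\alpha}$, the rotation lifts to a
$C^{1+\tau}$ diffeomorphism $h$ with $h'=\phi$.

Let $K$ be the complement of the interiors of the $J_e$. The projection $K\to\TT$
carries $h$ to the rotation and is injective outside a countable set. So the lift of
Lebesgue measure is the only invariant probability measure on $K$. Every non-empty
open subset of $K$ contains the preimage of an arc, so all orbits are dense. The
gaps $J_{\theta_i}$ divide $K$ into compact sets $K_i$ of measures $\lambda_i$. Cut
the circle in a gap to place $K$ in $\RR$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:transversal}]
By proposition \ref{prop:span} we may assume that each $g_i$ has a nowhere tangent
vector field $\nu_i$. After a small perturbation $g_i$ is self-transverse, so it has
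a point which is not a multiple point. Carry out lemma \ref{lem:collar} in a small
chart at that point in which $\nu_i=\bd/\bd x_{k+1}$, changing the sign of $\nu_i$ if
necessary. Then $g_i^{-1}(B)=P$, and we extend $\nu_i$ over $P$ by the unit normal of
$P$ in $\RR^{k+1}$. On a tubular neighbourhood of $\Sigma$ in $B$, choose coordinates
$(x,t,z)\in\Sigma\x\RR\x\RR^{n-k}$ in which $P=\{z=0\}$, $C=\{z=0,\,|t|<2\}$ and
$\nu_i=e_1$, the first basis vector of $\RR^{n-k}$. Let
$Z=\{|t|\leq1,\ |z|\leq2r\}$.

\smallskip
\emph{Separating the copies.} In these coordinates, replace $g_i$ by
$(x,t)\mapsto(x,t,i\beta(t)e_1)$, where $\beta$ has compact support and equals $1$
on $[-3,3]$. The $r$ closed collars $\{|t|\leq2\}$ now contain no multiple point of
the union $g:N=\bigsqcup N_i\to M$. Keeping them fixed, perturb $g$ slightly to make
it self-transverse. Pushing along the $\nu_i$, extend $g$ to an immersion
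$$
G:N\x[-\eta,\eta]\to M\,,\qquad 0<\eta<1/2\,,
$$
with $G(p,s)=g(p)+se_1$ on the collars. For small $\eta$, only points of the collars
are sent into $Z$, and the slices $G(\cdot,s)$ meet each other and themselves
transversally. Indeed, $G$ is locally injective, so as $\eta\to0$ its double points
accumulate only at double points of $g$, and transversality is an open condition.

\smallskip
\emph{Joining them.} Take $(K,h)$ from lemma \ref{lem:denjoy} with $\tau=1-\epsilon$,
and move each $K_i$ into $[i-\eta,i+\eta]$ by an increasing affine map. As in section
\ref{sec:realization}, \eqref{eqn:S} defines an oriented, minimal, uniquely ergodic
solenoid $S_\mu$, now of class $C^{\infty,2-\epsilon}$.

The map $(p,y)\mapsto G(p,y-i)$ on $Q_i\x K_i$ jumps at the seam: in the chart $\psi$
it has $z=ye_1$ for $t<0$ and $z=h(y)e_1$ for $t>0$. We take it as the definition of
$f$ outside $W=\psi(\{|t|\leq1\})$, and on $W$ we interpolate, much as in
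\cite[Section 3]{MP3}:
$$
f(\psi(x,t,y))=\Big(x,\ t,\ \big((1-\rho)y+\rho\,h(y)\big)e_1+\rho(1-\rho)\,y\,e_2\Big).
$$
Here $\rho=\rho(t)$ is smooth, equals $0$ for $t\leq-1$ and $1$ for $t\geq1$, and has
$\rho'>0$ in between. The vector $e_2$ is the second basis vector, or $0$ if $n-k=1$.

We have $f^{-1}(Z)=W$, so it remains to check transversality on $W$. There the local
leaves are graphs over $(x,t)$, and $\bd z_1/\bd y=1-\rho+\rho h'(y)>0$. Hence $f$
embeds small flow-boxes. If $n-k\geq2$ the graphs are disjoint, because $y$ is
determined by $z_2$ when $0<\rho<1$ and by $z_1$ otherwise. If $n-k=1$, the
difference of the heights of two graphs is an affine function of $\rho$ which is
non-zero at $\rho=0$ and $\rho=1$. Any zero is thus simple as a function of $t$, and
the crossing is transversal. So $f$ is a transversal immersion. If $n\geq2k+1$,
transversal crossings are impossible, and $f$ is an embedding.

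\smallskip
\emph{The class.} Every class in $H^k(M,\RR)$ contains a closed form $\omega$
vanishing on $B$. For $y\in K_i$, the maps $f|_{Q(y)}$ and $G(\cdot,y-i)$ differ only
on the collar, which both send into $B$. Hence
$\int_{Q(y)}f^*\omega=\la a_i,[\omega]\ra$. Integrating against $\mu_K$ gives
$[f,S_\mu]=a$.
\end{proof}

\begin{remark}
Every leaf detects $a$. The image of $L$ consecutive blocks can be closed up by a
cylinder on $\Sigma$ inside $B$. The class of the resulting cycle is the sum of the
corresponding $a_i$. By unique ergodicity, this sum divided by $L$ tends to $a$,
uniformly in the initial block.

Moreover, let $\pi:S\to\TT$ equal $t/2$ on $W$ and $1/2$ elsewhere. Each component of
$\pi^{-1}(0)\cong\Sigma\x K$ meets $T$ once. The components of its complement are the
interiors of the blocks, and a block meets $T$ once at each end. So
$\pi^{-1}((-1/4,1/4))$ is a trapping region in the sense of
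\cite[Definition 2.9]{MP3}, and $f$ sends it into $B$. The main theorem of \cite{MP2}
states that, for an immersed oriented minimal uniquely ergodic solenoid with such a
region, every leaf has Schwartzman class $[f,S_\mu]$, with $\mu$ normalized by
volume. That theorem, which we do not reprove, is what \cite{MP3} uses to conclude
that a positive multiple of $a$ is \emph{fully represented}. It applies here in the
same way.
\end{remark}

\begin{remark}
In \cite{MP3} the Denjoy map is chosen without reference to the weights, and the
$1$-solenoid is said not to depend on $a$. A Cantor set has only countably many
subsets that are both open and closed, so a fixed map allows only countably many
vectors $(\lambda_i)$. This is why lemma \ref{lem:denjoy} opens gaps at the points
$\theta_i$, and why our solenoid depends on $a$.
\end{remark}

\appendix
\section{Homology classes represented by immersed manifolds}

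The following fact is due to Thom \cite{Thom} and Wells \cite{We}; see also the
appendix of \cite{MP3}. We give the standard stable argument, which does not depend
on the parity of the codimension. The statement about normal bundles is used only in
section \ref{sec:transversal}. We quote two theorems.
\begin{itemize}
\item (Serre \cite{Se}) The stable homotopy groups of spheres are finite in positive
degrees.
\item (Hirsch \cite{Hi1}) If $\dim N<\dim M$, every fibrewise injective bundle map
$TN\to TM$ is homotopic, through such maps, to the differential of an immersion.
\end{itemize}

\begin{proposition}\label{prop:span}
For $1\leq k<n$, the space $H_k(M,\RR)$ is spanned by classes $g_*[N]$, where $N$ is
a closed connected oriented $k$-manifold and $g:N\to M$ is an immersion with trivial
normal bundle.
\end{proposition}

\begin{proof}
Put $q=n-k$ and let $a\in H_k(M,\QQ)$. By Serre's theorem, the natural map from
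stable cohomotopy to cohomology is a rational isomorphism for spheres. By the five
lemma and induction on cells, it is so for all finite complexes. Hence, for some $d$,
there is a based map from the one-point compactification of $M\x\RR^d$ to $S^{q+d}$
which pulls the generator back to the Poincar\'e dual of a non-zero multiple of $a$.

After smoothing, the preimage of a regular value other than the base point is a
closed oriented $k$-manifold $N\subset M\x\RR^d$ with trivial normal bundle. If
$p:N\to M$ is the projection, then $p_*[N]$ is a non-zero multiple of $a$, and
$TN\oplus\RR^{q+d}\cong p^*TM\oplus\RR^d$. Stably isomorphic bundles over $N$ of rank
$n>\dim N$ are isomorphic, so $TN\oplus\RR^q\cong p^*TM$. By Hirsch's theorem, $p$ is
homotopic to an immersion with normal bundle $\RR^q$. Now take the components of $N$.
\end{proof}

\begin{remark}
As in \cite{MP3}, the connected manifold $M$ need not be orientable or compact. If it
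is not orientable, apply the proposition to its orientation cover and project. If it
is not compact, $a$ comes from the interior of a compact domain $V$, and the proof
runs with $V/\bd V$. The constructions of sections \ref{sec:realization} and
\ref{sec:transversal} are unchanged.
\end{remark}

\end{document}
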